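# The exact converse of Dawid's coherence theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dawid proved that a discrepancy arising from a decision problem has its expectation minimised at the mean. We find the exact converse, on every convex domain and with no regularity assumption for real-valued discrepancies. The mean-minimiser property forces a Bregman divergence plus a nonnegative penalty that vanishes on the face generated by the report. Lower semicontinuity along segments removes the penalty. We then treat two questions that Dawid left open: we characterise coherent dependence functions, including cross-entropy, and show that symmetry singles out mutual information on general sample spaces.

## 1. Setting

Let 𝒫 be a convex family of distributions on a standard Borel space, with the σ-algebra generated by the maps P ↦ P(A). A *mixture* is a probability measure μ on 𝒫 whose mean μ̄ lies in 𝒫. Throughout, 𝓜 is either the class 𝓜_all of all mixtures or the class 𝓜_fin of finitely supported ones.

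A *discrepancy* is a function D: 𝒫×𝒫 → [0,∞], measurable in its first argument, with D(P,P) = 0. Put

D(μ,Q) = ∫D(P,Q) dμ(P),  J(μ) = D(μ,μ̄).

We call J the *dependence function* of D. If μ is the law of the conditional distribution of Z given a signal U, then J(μ) is Dawid's dependence C(Z;U) [4, (7.4)]. The Kullback–Leibler divergence K gives the mutual information I(Z;U).

D is **A-coherent** if D(μ,Q) ≥ J(μ) for all μ ∈ 𝓜 and Q ∈ 𝒫. It is **coherent** if, for all such μ and Q,

D(μ,Q) = J(μ) + D(μ̄,Q).  (1)

Discrepancies of decision problems satisfy (1) [4, Lemma 7.1], as does K. Conversely, when the expectations are finite, (1) is equivalent to Dawid's criterion (11.1), that D(·,Q) − D(·,Q₀) is affine. Passing from this criterion to a pointwise loss function uses the standing convention of [4, §9] that affine functions are expectations. Section 5.2 gives two cases where that convention is unnecessary.

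For points of a convex set, write **p ≼ q** if q = λp + (1−λ)r for some r in the set and some λ ∈ (0,1). This says that p lies in the face generated by q. The point q is *relatively interior* if p ≼ q for every p. For distributions, P ≼ Q forces dP/dQ to be bounded.

We use two conditions on D.

- D is **radially lsc** if D(P,Q) ≤ liminf_{t↓0} D(P,(1−t)Q+tR) for all P, Q, R.
- D is **tame** if D(P,Q) < ∞ whenever P ≼ Q, and D(μ,(1−t)μ̄+tR) → J(μ) as t↓0 for all μ and R.

Tameness matters only when infinite values occur: we show that every real-valued A-coherent discrepancy is tame. K is radially lsc by Fatou's lemma. It is tame because K(P,(1−t)Q+tR) ≤ K(P,Q) − log(1−t).

A **Bregman divergence** on a convex set X is a function B(p,q) = G(p) − φ_q(p). Here G: X → ℝ is convex, and each φ_q: X → [−∞,∞) is affine, with φ_q ≤ G and φ_q(q) = G(q). Extended values are allowed, as in [7], to accommodate the logarithmic score. A Bregman divergence satisfies (1) on 𝓜_fin, with J(μ) = ∫G dμ − G(μ̄).

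## 2. Previous results

**The converse.** Theorem 11.1 of Dawid [4] says that coherence implies A-coherence. He remarks that the converse can be proved "under suitable conditions of regularity and differentiability".

Theorems saying that a loss minimised at the mean has Bregman form were proved by Savage [14], Osband and Reichelstein [12], Banerjee, Guo and Wang [2], Gneiting [8], and Abernethy and Frongillo [1]. The strongest version I know, due to Frongillo and Kash [6], unifies these and needs no differentiability.

Any such theorem must either impose regularity or confine itself to relatively interior reports, because the Bregman form fails otherwise (Theorem 2(d)). This restriction is serious in Dawid's setting. For example, the family of all distributions on ℕ has no relatively interior point.

**Dependence functions.** Dawid [4, §12] gives a test for coherence when C is bounded and 𝒫 contains all distributions. He leaves the general case open, naming cross-entropy. Characterisations by chain rules on the full simplex of beliefs appear in Frankel and Kamenica [5] and Zhong [16, Lemma 2].

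**Symmetry.** Dawid [4, §7.1] conjectures that mutual information is the only symmetric coherent dependence function. For the full simplex on a finite alphabet with at least three letters, this can be deduced from the data-processing characterisation of Jiao, Courtade, Venkat and Weissman [10]. I know of no result for general sample spaces or domains.

## 3. New results

The first theorem covers the elicitation of any linear property. Let M and X be convex subsets of real vector spaces, and let b: M → X be affine and onto. Let ℓ: M×X → (−∞,∞] be affine in its first argument, and put ρ(m) = ℓ(m,b(m)).

Call ℓ *consistent* if ℓ(m,q) ≥ ρ(m) always. Call it *tame* if ρ is finite and ℓ(m,(1−t)b(m)+tr) → ρ(m) as t↓0, for all m and r.

**Theorem 1.** Suppose ℓ is real-valued or tame. Then ℓ is consistent if and only if

ℓ(m,q) = κ(m) − G(b(m)) + B(b(m),q) + e(m,q),

where κ: M → ℝ is affine, B is a Bregman divergence with generator G, e ≥ 0, and e(m,q) = 0 whenever b(m) ≼ q. Moreover, G can be taken continuous on every closed segment.

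At relatively interior q the penalty e vanishes, which recovers the classical form. What is new is that a single pair (κ,G) serves all faces at once, and that the remaining freedom is exactly a nonnegative penalty.

**Theorem 2 (converse of Dawid's theorem).** Let D be a real-valued or tame discrepancy.

(a) D is A-coherent if and only if there is a Bregman divergence B such that

D(μ,Q) ≥ J(μ) + B(μ̄,Q), with equality whenever μ̄ ≼ Q.

In that case D ≥ B, D(P,Q) = B(P,Q) for P ≼ Q, and (1) holds whenever μ̄ ≼ Q.

(b) If D is radially lsc, then D is A-coherent if and only if it is coherent.

(c) On 𝓜_fin, D is A-coherent if and only if D = B + E, where B is a Bregman divergence, E ≥ 0, and E(P,Q) = 0 for P ≼ Q.

(d) Suppose that 𝓜 = 𝓜_fin, or that 𝒫 contains the mean of each of its random elements, as in [4]. Then every real-valued A-coherent discrepancy on 𝒫 is coherent if and only if every point of 𝒫 is relatively interior.

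(e) If D is real-valued and radially lsc, A-coherence for mixtures with at most three atoms implies coherence on 𝓜_fin. Two atoms do not suffice.

For the next theorem, start from any J: 𝓜 → [0,∞] that is finite on 𝓜_fin. The **chain rule** is

J(∫μ_ω dπ(ω)) = J(law of μ̄_ω) + ∫J(μ_ω) dπ(ω).

It is required for every probability kernel ω ↦ μ_ω ∈ 𝓜 whose average is in 𝓜 and for which J(μ_ω) is measurable. On 𝓜_fin we take ω finite-valued. In terms of signals, it reads C(Z;U,V) = C(Z;V) + C(Z;U | V). Define

j_ε(P,Q) = J((1−ε)δ_Q + εδ_P),  D_J(P,Q) = sup_{0<ε<1} j_ε(P,Q)/ε.

Let μ_ε^Q be the image of μ under P ↦ (1−ε)Q + εP. It describes the signal after Z is replaced, with probability 1−ε, by an independent draw from Q.

**Theorem 3 (dependence functions).**

(a) On 𝓜_fin, J is the dependence function of a coherent discrepancy if and only if it satisfies the chain rule. In that case J(μ) = ∫G dμ − G(μ̄) for a convex G: 𝒫 → ℝ.

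(b) On 𝓜_all, suppose each j_ε(·,Q) is measurable. Then J is the dependence function of a tame, radially lsc, coherent discrepancy if and only if:

1. J satisfies the chain rule;
2. j_ε(P,Q) → 0 as ε↓0, for all P and Q;
3. J(μ_ε^Q) = o(ε) whenever D_J(μ,Q) < ∞.

That discrepancy is unique and equals D_J.

Neither part needs point masses in 𝒫 or finiteness of C(Z;Z). Part (b) covers cross-entropy.

**Theorem 4 (symmetry).** Let D and D* be tame A-coherent discrepancies, for all mixtures, on convex families 𝒫 and 𝒫*, each with at least two members. Suppose C(Z;U) = C*(U;Z) for every joint law whose marginal and conditional distributions lie in the respective families.

Then there is c ≥ 0 such that D(P,Q) = cK(P,Q) whenever P ≼ Q. In particular, C = cI for finite-valued signals.

Furthermore, D = cK everywhere, and so C = cI for all signals (with 0·∞ = 0), in each of the following cases.

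(i) D is radially lsc.

(ii) D is coherent, c > 0, and 𝒫 is closed under bounded reweighting: if P ∈ 𝒫, P′ is equivalent to P, and dP′/dP is bounded, then P′ ∈ 𝒫.

Dawid's conjecture is the case (𝒫*,D*) = (𝒫,D). The domain of his Example 2 is closed under bounded reweighting, and c > 0 whenever D is strict.

## 4. Proof of Theorem 1

The first lemma is the familiar fact that one partial loss of a binary proper scoring rule determines the other (compare [15] and the payment identity of [3]).

**Lemma 1.** Let T ⊂ [0,1) be an interval and F₁, F₂, c: T → ℝ. Suppose that

(1−t)F_i(t) + tc(t) ≤ (1−t)F_i(s) + tc(s)

for all s, t ∈ T and i = 1, 2. Then F₁ − F₂ is constant.

*Proof.* Put w(t) = t/(1−t). For s < t, the hypothesis and its version with s and t exchanged give

w(s)(c(s) − c(t)) ≤ F_i(t) − F_i(s) ≤ w(t)(c(s) − c(t)).

So c is nonincreasing, and Δ = F₁ − F₂ satisfies

|Δ(t) − Δ(s)| ≤ (w(t) − w(s))(c(s) − c(t)).

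Split [s,t] into n intervals with equal increments of w and add these bounds. This divides the right side by n. Let n → ∞. ∎

**Lemma 2.** Let G: X → ℝ be convex. Let L ⊂ X×ℝ be convex, with y ≤ G(p) for all (p,y) ∈ L. Then there is an affine φ: X → [−∞,∞) with φ ≤ G and y ≤ φ(p) for all (p,y) ∈ L.

*Proof.* Kakutani's lemma [11] says that two disjoint convex subsets of a real vector space lie in complementary convex sets. So there are complementary convex sets A⁺ ⊃ {(p,y): y > G(p)} and A⁻ ⊃ L.

For p ∈ X, put φ(p) = inf{y: (p,y) ∈ A⁺} ≤ G(p). Then y > φ(p) implies (p,y) ∈ A⁺, and y < φ(p) implies (p,y) ∈ A⁻. Convexity of A⁺ makes φ convex, and convexity of A⁻ makes it concave. Points of L are not in A⁺, so they satisfy y ≤ φ(p). ∎

Any ℓ of the form in Theorem 1 is consistent, since B and e are nonnegative and vanish at q = b(m). Conversely, let ℓ be consistent.

**Step 0: real-valued implies tame.** Let p = b(m), r = b(n) and q_t = (1−t)p + tr. Consistency at (1−t)m + tn gives

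(1−t)ℓ(m,q_t) + tℓ(n,q_t) ≤ (1−t)ρ(m) + tℓ(n,p).

Hence 0 ≤ ℓ(m,q_t) − ρ(m) ≤ t(ℓ(n,p) − ρ(n))/(1−t), which tends to 0 if ℓ is real-valued. So we may assume ℓ is tame.

**Step 1: differences within a fibre do not depend on the report.** If b(m) ≼ q, then q = b(λm + (1−λ)n) for some n and λ ∈ (0,1). Thus

λℓ(m,q) + (1−λ)ℓ(n,q) = ρ(λm + (1−λ)n) < ∞,

so ℓ(m,q) is finite. We claim that

ℓ(m,q) − ℓ(m′,q) = ρ(m) − ρ(m′) whenever b(m) = b(m′) ≼ q.  (2)

Write q = q_τ, where q_t = (1−t)b(m) + tb(n) and τ ∈ (0,1). The functions F₁(t) = ℓ(m,q_t), F₂(t) = ℓ(m′,q_t) and c(t) = ℓ(n,q_t) are finite on (0,1). Consistency at (1−t)m + tn and at (1−t)m′ + tn is the hypothesis of Lemma 1. So F₁ − F₂ is constant, and letting t↓0 gives (2).

**Step 2: a global generator.** Let N be the linear span of the vectors m − m′ with b(m) = b(m′). We claim that m − m′ ↦ ρ(m) − ρ(m′) defines a linear functional on N.

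Suppose Σc_i(m_i − m_i′) = 0. After swapping pairs and rescaling, we may assume c_i > 0 and Σc_i = 1. Put q = b(Σc_i m_i), so that b(m_i) ≼ q for every i. By (2) and affinity,

Σc_i(ρ(m_i) − ρ(m_i′)) = ℓ(Σc_i m_i, q) − ℓ(Σc_i m_i′, q) = 0.

This proves the claim. Extend the functional to a linear functional κ on the whole space. Then κ − ρ is constant on the fibres of b, so κ − ρ = G∘b for some G: X → ℝ. Since ρ = inf_q ℓ(·,q) is concave, G is convex.

**Step 3: supporting functions.** Fix q. By consistency, κ(m) − ℓ(m,q) ≤ G(b(m)). Apply Lemma 2 to the convex set

L = {(b(m),y): m ∈ M, y ∈ ℝ, y ≤ κ(m) − ℓ(m,q)}.

We obtain an affine φ_q with

κ(m) − ℓ(m,q) ≤ φ_q(b(m)) ≤ G(b(m)) for all m.  (3)

When b(m) = q the outer terms agree. So φ_q(q) = G(q), and B(p,q) = G(p) − φ_q(p) is a Bregman divergence.

Let e(m,q) be the gap in the first inequality of (3), taken to be 0 if both sides are −∞. This gives the required formula for ℓ. If q = b(λm + (1−λ)n) with λ ∈ (0,1), all terms of (3) are finite at m and n, and

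λe(m,q) + (1−λ)e(n,q) = e(λm + (1−λ)n, q) = 0.

Hence e(m,q) = 0 whenever b(m) ≼ q.

**Step 4: continuity.** Let p = b(m) and q_t = (1−t)p + tr. The function φ_{q_t} is real and affine on [p,q_t], and lies below G. So φ_{q_t}(p) ≤ liminf_{s↓0} G(q_s). By tameness,

G(p) − φ_{q_t}(p) = ℓ(m,q_t) − ρ(m) → 0.

Thus G(p) ≤ liminf G(q_s). Convexity gives limsup G(q_s) ≤ G(p), and also continuity at interior points of segments. ∎

## 5. Discrepancies

### 5.1 Proof of Theorem 2

**(a)** Sufficiency is clear. For necessity, put Q_t = (1−t)μ̄ + tR. A-coherence for (1−t)μ + tδ_R gives

(1−t)D(μ,Q_t) ≤ (1−t)D(μ,Q_s) + tD(R,Q_s).

If D is real-valued, taking s = 0 shows that D is tame. If D is tame and J(μ) < ∞, the right side is finite for small s > 0. Hence D(μ,Q) < ∞ whenever J(μ) < ∞ and μ̄ ≼ Q.

It follows that M = {μ ∈ 𝓜: J(μ) < ∞} is convex. It contains every δ_P. Apply Theorem 1 with b(μ) = μ̄ and ℓ(μ,Q) = D(μ,Q), noting that κ(μ) − G(μ̄) = J(μ). This proves the displayed assertion on M. Outside M both sides are infinite. Taking μ = δ_P gives the relations between D and B, and these give (1) for μ̄ ≼ Q.

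**(b)** Let D be A-coherent, and put Q_ε = (1−ε)Q + εμ̄. A-coherence for (1−ε)δ_Q + εμ gives

εD(μ,Q_ε) ≤ J((1−ε)δ_Q + εμ) ≤ εD(μ,Q).  (4)

Together with radial lower semicontinuity and Fatou's lemma, this yields

D(μ,Q_ε) → D(μ,Q) as ε↓0.  (5)

The same holds with δ_μ̄ in place of μ. By (a), identity (1) holds at Q_ε. Let ε↓0.

**(c)** Necessity is contained in (a). Conversely, every atom of μ ∈ 𝓜_fin is ≼ μ̄. Therefore D(μ,μ̄) = B(μ,μ̄) ≤ B(μ,Q) ≤ D(μ,Q).

**(d)** If all points are relatively interior, apply (a). Otherwise choose P₀ ⋠ Q₀, and let D be the indicator of the single pair (P₀,Q₀). No mixture with mean Q₀ has an atom at P₀. So J ≡ 0 and D is A-coherent. But (1) fails for μ = (δ_{P₀} + δ_{Q₀})/2 and Q = Q₀.

**(e)** Let μ have at most two atoms, and put Q_t = (1−t)μ̄ + tQ. Apply Lemma 1 on [0,1) with

F₁(t) = D(μ,Q_t), F₂(t) = D(μ̄,Q_t), c(t) = D(Q,Q_t).

This gives (1) at Q_t for t < 1, and (5) gives it at Q. Both steps use only mixtures with at most three atoms.

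Thus each difference D(·,Q) − D(·,Q′) is affine on segments, and so preserves all finite convex combinations. Taking Q′ = μ̄ gives (1) for every μ ∈ 𝓜_fin.

For sharpness, let D = d², where d is total variation distance. By Cauchy–Schwarz and the triangle inequality,

λd(P,Q)² + (1−λ)d(R,Q)² ≥ λ(1−λ)d(P,R)²,

with equality at Q = λP + (1−λ)R. So the two-atom condition holds.

On a three-point space, give the point masses weights w = (1/2, 1/4, 1/4). The expected discrepancy is Σw_i(1−q_i)². It is not stationary on the simplex at q = w, because the numbers w_i(1−w_i) are unequal. So D is not A-coherent. ∎

### 5.2 Complements

**Tameness cannot be dropped.** On a three-point space, let D(P,Q) = |supp Q|·K(P,Q). This is lower semicontinuous, and finite when P ≼ Q. It is A-coherent, because K is and because D(μ,Q) < ∞ forces supp Q ⊃ supp μ̄. Let μ put equal weights on two point masses, and let Q be uniform. The two sides of (1) are then 3 log 3 and 3 log 3 − log 2.

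**Pointwise scoring rules.** Let D be tame and A-coherent.

*Case 1: 𝒫 contains the point masses and 𝓜 = 𝓜_all.* Put S(z,Q) = D(δ_z,Q), and apply Theorem 2 to the law of δ_Z for Z ∼ P. This gives S(P,Q) = S(P,P) + D(P,Q) for P ≼ Q, and for all pairs if D is radially lsc.

*Case 2: 𝒫 is the family of all P ≪ ν, with ν σ-finite, and each D(·,Q) is bounded.* Fix Q₀. Since 0 ≤ B ≤ D, the affine function φ_{Q₀} − φ_Q = B(·,Q) − B(·,Q₀) is bounded. It therefore extends to a bounded linear functional on L¹(ν), and so equals P ↦ E_P S(Z,Q) for some bounded S(·,Q). Then S(P,Q) − S(P,P) = B(P,Q). So B is the discrepancy of a proper scoring rule.

## 6. Proof of Theorem 3

In both parts, coherence implies the chain rule. Indeed, for μ = ∫μ_ω dπ, identity (1) gives

J(μ) = ∫D(μ_ω,μ̄) dπ = ∫J(μ_ω) dπ + ∫D(μ̄_ω,μ̄) dπ.

**(a)** The converse is a cocycle argument in the spirit of [9]. Extend J by positive homogeneity to nonzero, finitely supported, positive measures on 𝒫. Write m ∼ m′ if they have the same mass and the same mean.

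The chain rule gives J(δ_P) = 0. It also shows that J(m+n) − J(m) − J(n) depends only on the classes of m and n. Hence, for m ∼ m′ and n ∼ n′,

J(m+n) − J(m′+n′) = [J(m) − J(m′)] + [J(n) − J(n′)].  (6)

Define Λ(m − m′) = J(m) − J(m′) on the vector space of differences with m ∼ m′. This is well defined: if m − m′ = n′ − n, the left side of (6) vanishes. It is additive by (6) and positively homogeneous, hence linear.

Extend Λ linearly to all finitely supported signed measures, and put G(P) = Λ(δ_P). Then

J(μ) = Λ(μ − δ_μ̄) = ∫G dμ − G(μ̄).

Since J ≥ 0, G is convex. Lemma 2 with L = {(Q,G(Q))} supplies φ_Q. The resulting Bregman divergence has dependence function J.

**(b)** First assume only the chain rule. By (a),

j_ε(P,Q) = (1−ε)G(Q) + εG(P) − G((1−ε)Q + εP).  (7)

This is concave in ε and vanishes at 0. So j_ε/ε increases to D_J as ε↓0, and D_J is a discrepancy.

Apply the chain rule to (1−ε)δ_Q + εμ in two ways: as a mixture of δ_Q and μ, and as the μ-average of (1−ε)δ_Q + εδ_P. Dividing by ε gives

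J(μ) + j_ε(μ̄,Q)/ε = J(μ_ε^Q)/ε + ∫ j_ε(P,Q)/ε dμ(P).

Let ε↓0 and use monotone convergence. If D_J(μ,Q) = ∞, then J(μ) + D_J(μ̄,Q) = ∞. If D_J(μ,Q) < ∞, the identity

D_J(μ,Q) = J(μ) + D_J(μ̄,Q)  (8)

holds exactly when J(μ_ε^Q) = o(ε). So, given condition 1, condition 3 is equivalent to (8) for all μ and Q.

*Sufficiency.* Taking Q = μ̄ in (8) shows that D_J has dependence function J. Then (8) says that D_J is coherent.

By condition 2 and (7), G is continuous on closed segments. So each j_ε(P,·) is continuous on closed segments, and the supremum D_J is radially lsc.

Finally, (1−t)D_J(P,(1−t)P+tR) ≤ j_t(R,P), which is finite and tends to 0. With (8), this gives tameness.

*Necessity.* Let D be tame, radially lsc and coherent, with dependence function J. Statements (4) and (5) with μ = δ_P show that D = D_J. So (8) holds, which gives condition 3.

By Theorem 2(a), on 𝓜_fin the function J is the Jensen gap of the generator from Theorem 1. That generator is continuous on closed segments, which gives condition 2. ∎

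Condition 3 says that weak signals have zero marginal value, a phenomenon studied by Radner and Stiglitz [13].

## 7. Proof of Theorem 4

Let G and G* be the generators supplied by Theorems 1 and 2(a).

**Step 1: choice of c.** Fix R₀ ≠ R₁ in 𝒫*. Put R_t = (1−t)R₀ + tR₁ and h(t) = G*(R_t). A convex function of one variable has a second-order expansion almost everywhere. So we can fix t ∈ (0,1) with

h(t+x) = h(t) + ax + γx²/2 + o(x²), γ ≥ 0.

The function β = d(R₁−R₀)/dR_t is bounded. Under R_t it has mean zero and variance v > 0. Put c = γ/v.

**Step 2: perturbing independence.** Take any P₀ ≠ P₁ in 𝒫. Put P_s = (1−s)P₀ + sP₁ and p_s = dP_s/dP_{1/2}, so that 2 min(s,1−s) ≤ p_s ≤ 2. Define

g(s) = G(P_s), k(s) = ∫p_s log p_s dP_{1/2}, α_s = (p₁−p₀)/p_s.

The functions g and k are continuous on [0,1], and k is smooth on (0,1). For s ∈ (0,1), α_s is bounded. Under P_s it has mean zero and variance k″(s).

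For small ε, consider the joint law with density 1 + εα_s(z)β(u) relative to P_s⊗R_t. Its marginals are P_s and R_t. Its conditional distributions are P_{s+εβ(u)} and R_{t+εα_s(z)}.

Every P_r with r ∈ [0,1] satisfies P_r ≼ P_s. So D(P_r,P_s) equals g(r) minus a real affine function of r that agrees with g at s. The same holds for D*. Symmetry therefore gives

E g(s+εβ) − g(s) = E h(t+εα_s) − h(t) = γk″(s)ε²/2 + o(ε²).

Also E k(s+εβ) − k(s) = vk″(s)ε²/2 + o(ε²). Thus f = g − ck satisfies

E f(s+εβ) − f(s) = o(ε²) for every s ∈ (0,1).  (9)

**Step 3: f is affine.** We use Schwarz's classical maximum argument. Subtract an affine function so that f(0) = f(1) = 0. For η > 0, let F(s) = ±f(s) − ηs(1−s). By (9),

E F(s+εβ) − F(s) = ηvε² + o(ε²),

which is positive for small ε ≠ 0. So F has no interior maximum, and hence F ≤ 0. Letting η↓0 with both signs gives f = 0.

Thus g − ck is affine. In particular g is differentiable on (0,1), and its supporting line at s is its tangent. Therefore

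D(P₀,P_s) = c[k(0) − k(s) + sk′(s)] = c∫p₀ log(p₀/p_s) dP_{1/2} = cK(P₀,P_s).

Every pair P ≼ Q with P ≠ Q has this form, and c does not depend on the pair. The atoms of a finite mixture are ≼ its mean, so C = cI for finite-valued signals.

**Step 4: case (i).** With Q_ε = (1−ε)Q + εP we have D(P,Q_ε) = cK(P,Q_ε). Apply (5) to both D and K.

**Step 5: case (ii).** By (4), D(P,Q) ≥ cK(P,Q_ε). Letting ε↓0 gives D ≥ cK. So we may assume K(P,Q) < ∞, and hence P ≪ Q.

Put θ = (P∧Q)/2 and σ = P − θ. The measure θ is equivalent to P. Partition the sample space into sets A₀, A₁, … on each of which dP/dQ is bounded, and such that

λ_n := σ(A_n)/‖σ‖ ≤ 2⁻ⁿ.

This is achieved by cutting at levels of dP/dQ that increase fast enough. For each n with λ_n > 0, put

P_n = θ + σ|_{A_n}/λ_n.

These are probability measures, with Σλ_nP_n = P and θ ≤ P_n ≤ P/λ_n. So P_n ∈ 𝒫. The density dP_n/dQ is also bounded.

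In 𝒫, boundedness of dP′/dQ implies P′ ≼ Q, since (Q − ηP′)/(1−η) is a bounded reweighting of Q for small η. Thus P_n ≼ Q, and likewise P_n ≼ P. For μ = Σλ_nδ_{P_n}, Step 3 gives D(μ,Q) = cK(μ,Q) and

D(μ,P) = cK(μ,P) ≤ cΣλ_n log(1/λ_n) < ∞.

Both D and K satisfy (1), and μ̄ = P. Subtracting gives D(P,Q) = cK(P,Q). ∎

## 8. Scope

Discrepancies that take infinite values and are not tame are not classified here. For arbitrary signals, Theorem 3 characterises the dependence functions of tame, radially lsc discrepancies only. For finite-valued signals it needs neither condition. The constructions of κ, G and φ_q use the axiom of choice, and these functions are not claimed to be measurable. They are integrated only against finite mixtures or along segments, and on 𝓜_fin the measurability requirement on discrepancies is dropped.
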